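\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{ethm}{Theorem}[section]
\newtheorem{elem}[ethm]{Lemma}
\newtheorem{erem}[ethm]{Remark}
\newenvironment{eproof}[1][Proof]
 {\par\noindent\textbf{\textit{#1}}\\$\lhd$~}{~$\rhd$\par\medskip}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PT}[1]{\mathbf{P}_{\!#1}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title{\sl Dimension dependent hypercontractivity with fixed exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Bakry, Bolley and Gentil which identifies the $CD(0,n)$ criterion with sharp local hypercontractive bounds on a diffusion semigroup. The exponents are kept fixed, and no logarithmic Sobolev inequality, variational problem or integral evaluation is needed to reach the bounds. One derivative formula gives the direct bound, the reverse bound and both converse implications. It also extends the reverse bound to exponents of opposite signs, and shows that a single pair of exponents characterizes the criterion.
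\end{abstract}

\section{Introduction}

By a theorem of E. Nelson~\cite{nelson}, the Ornstein-Uhlenbeck semigroup at time $t$ is a contraction from $L^{q_1}$ to $L^{q_2}$ of the Gaussian measure when $1<q_1\leq q_2\leq 1+e^{2t}(q_1-1)$. L. Gross~\cite{gross} deduced this from a logarithmic Sobolev inequality by letting the exponent vary with time.

For a general diffusion semigroup $(\PT{t})_{t\geq0}$ there are local versions of these statements, in which the Markov kernel replaces the invariant measure, and they are sensitive to the dimension. D.~Bakry and M.~Ledoux~\cite{bl} characterized the curvature-dimension criterion $CD(0,n)$ by a local logarithmic Sobolev inequality. D.~Bakry, F.~Bolley and I.~Gentil~\cite[Theorem~4.1]{bbg} then characterized it by the bounds
\begin{equation}\label{eq-intro}
\PT{u_2}\big((\PT{\tau}f)^{q_2}\big)^{1/q_2}\leq M^{n/2}\,\PT{u_1}(f^{q_1})^{1/q_1},
\qquad \tau=q_1u_1-q_2u_2,
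\end{equation}
with an explicit sharp constant $M$, and also by their reverse forms.

Their proof follows the method of Gross. It starts from the inequality of~\cite{bl} and linearizes it with the help of a parameter. This parameter, the exponent and the time are then made to solve a differential system. One function remains free and is selected by an Euler-Lagrange equation, and $M$ is found by evaluating the resulting integral. For the converse, an expansion in the exponents leads back to the logarithmic Sobolev inequality, and~\cite{bl} is used again. We know of no other proof in the literature.

\medskip

In this paper we compare the two sides of~\eqref{eq-intro} directly. Apart from the constant, both are of the form
\begin{equation}\label{eq-nested}
\PT{v_2}\big((\PT{\sigma}h)^{q_2}\big)^{1/q_2},\qquad
h=\PT{u_1-v_1}(f^{q_1})^{1/q_1},\quad \sigma=q_1v_1-q_2v_2,
\end{equation}
with $(v_1,v_2)=(u_1,u_2)$ on the left and $(v_1,v_2)=(0,0)$ on the right. We join these two points by an explicit path. Along it, the logarithmic derivative of~\eqref{eq-nested}, corrected by the constant, is minus an integral of the curvature-dimension deficit plus a square: this is formula~\eqref{eq-key}. Following the path in one direction gives~\eqref{eq-intro}, following it in the other gives the reverse bound, and shrinking it to a point gives back the criterion. Since the exponents never move, no entropy appears.

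Proving hypercontractivity with fixed exponents is an old idea, which goes back at least to J.~Neveu~\cite{neveu}. The closest argument to ours is that of Y.~Aoki, J.~Bennett, N.~Bez, S.~Machihara, K.~Matsuura and S.~Shiraki~\cite{abbmms}, in the line of~\cite{bennett-bez}; see also~\cite{bnt} for refinements in the Euclidean space. They let $f^{q_1}$ evolve under the semigroup, as in~\eqref{eq-nested}, keep the middle time $\sigma$ constant, and obtain the dimension free bounds, direct and reverse, for the invariant measure. What we add is the path along which all three times move, and the resulting formula~\eqref{eq-key}.

The other ingredients are known, and are reproved here in a few lines. Lemma~\ref{lem-z} is the basic computation of~\cite{bl}. Multiplying it by the square of an affine function is a usual step in semigroup proofs of the Li-Yau inequality, see~\cite{baudoin-garofalo}. Finally, the logarithmic Sobolev inequality is one of the assertions of the theorem, so we prove it although we do not use it. For this we follow the concavity argument of~\cite[Section~3]{bbg-ly} and~\cite{ccg}.

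\medskip

Section~\ref{sec-diff} contains the setting and the lemma. In section~\ref{sec-cdn} we state and prove the theorem, and then test it on Gaussian functions.

\section{Diffusion semigroups and the $CD(0,n)$ criterion}
\label{sec-diff}

Let $(\PT{t})_{t\geq0}$ be a Markov semigroup on a space $E$, with generator $L$. As in~\cite{bbg} we compute in an algebra $\A$ of bounded functions on $E$, under the customary conventions of the $\Gamma_2$ calculus. Namely, $\A$ contains the constants and is stable under $L$, under $\PT{t}$ and under composition with smooth functions, and $\partial_t\PT{t}=L\PT{t}=\PT{t}L$ on $\A$. An expression built from finitely many of these operations is, at each point of $E$, a smooth function of the nonnegative times it contains, and is differentiated by the usual rules. Examples are the smooth functions on a compact manifold, with $L$ the Laplacian plus a smooth drift, and the functions on $\dR^n$ which are bounded with all their derivatives, with $L=\Delta$. No symmetry of the semigroup is required.

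For $f,g\in\A$ let
$$
\Gamma(f,g)=\tfrac12\big(L(fg)-fLg-gLf\big),\qquad \Gamma(f)=\Gamma(f,f),\qquad
\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf).
$$
The semigroup is a {\it diffusion} when, for smooth $\varphi$,
$$
L\varphi(f)=\varphi'(f)Lf+\varphi''(f)\Gamma(f),\qquad \Gamma(\varphi(f),g)=\varphi'(f)\Gamma(f,g).
$$
The {\it $CD(0,n)$ criterion} of~\cite{bakry-emery} is the inequality $\Gamma_2(f)\geq (Lf)^2/n$ for all $f\in\A$.

We write $\A_+$ for the set of $h\in\A$ with $\inf h>0$, so that $\log$ maps $\A_+$ onto $\A$. For a diffusion and $h\in\A_+$ one has $hL\log h=Lh-\Gamma(h)/h$, and hence
\begin{equation}\label{eq-power}
L(h^q)=q\,h^{q-1}\big(q\,Lh-(q-1)\,hL\log h\big),\qquad q\in\dR.
\end{equation}

The criterion will enter through one function only. Given $h\in\A_+$ and $t>0$, let $h_r=\PT{r}h$ and
\begin{equation}\label{eq-z}
z(r)=z_{h,t}(r)=\frac2n\,\frac{\PT{t-r}(h_r\,L\log h_r)}{\PT{t}h},\qquad 0\leq r\leq t.
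\end{equation}

\begin{elem}\label{lem-z}
For any diffusion semigroup,
\begin{equation}\label{eq-zprime}
z'(r)=\frac4n\,\frac{\PT{t-r}\big(h_r\,\Gamma_2(\log h_r)\big)}{\PT{t}h}.
\end{equation}
In particular $z'\geq z^2$ under the $CD(0,n)$ criterion.
\end{elem}

\begin{eproof}
The function $w=\log h_r$ solves $\partial_rw=Lw+\Gamma(w)$. Since $(\partial_r-L)h_r=0$,
$$
(\partial_r-L)(h_r\,Lw)=h_r\,L\Gamma(w)-2\Gamma(h_r,Lw)=2h_r\,\Gamma_2(w),
$$
and~\eqref{eq-zprime} follows on applying $\PT{t-r}$. At each point, $\varphi\mapsto\PT{t-r}(h_r\varphi)/\PT{t}h$ is a mean with respect to a probability measure. Now $z$ is the mean of $\frac2nLw$, and under $CD(0,n)$ the number $z'$ is at least the mean of $(\frac2nLw)^2$. The Cauchy-Schwarz inequality concludes.
\end{eproof}

For the converse implications, note that at $r=t=0$ the expressions~\eqref{eq-z} and~\eqref{eq-zprime} reduce to
\begin{equation}\label{eq-zero}
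z=\frac2n\,L\log h,\qquad z'-z^2=\frac4n\Big(\Gamma_2(\log h)-\frac1n(L\log h)^2\Big).
\end{equation}

\section{Hypercontractivity with fixed exponents under $CD(0,n)$}
\label{sec-cdn}

\subsection{The general equivalence}

We let $\Ent_{\PT{t}}(f)=\PT{t}(f\log f)-\PT{t}f\log\PT{t}f$.

\begin{ethm}\label{theo-main}
For a diffusion Markov semigroup $(\PT{t})_{t\geq0}$ and a real number $n\geq1$, the four properties below are equivalent:
\begin{enumerate}[(i)]
\item the $CD(0,n)$ criterion holds;
\item for every positive $f\in\A$ and every $t\geq0$,
\begin{equation}\label{eq-lsi}
\Ent_{\PT{t}}(f)\leq tL\PT{t}f+\frac n2\,\PT{t}f\,\log\Big(1-\frac{2t}{n}\,\frac{\PT{t}(fL\log f)}{\PT{t}f}\Big),
\end{equation}
the argument of the logarithm being positive;
\item whenever $1<q_1<q_2$, $u_1,u_2>0$ and $\tau=q_1u_1-q_2u_2>0$, every positive $f\in\A$ satisfies
\begin{equation}\label{eq-direct}
\PT{u_2}\big((\PT{\tau}f)^{q_2}\big)^{1/q_2}\leq M^{n/2}\,\PT{u_1}(f^{q_1})^{1/q_1}
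\end{equation}
with
$$
M=\Big(\frac{q_1-1}{u_2}\Big)^{1-1/q_1}\Big(\frac{q_2-1}{u_1}\Big)^{1/q_2-1}\Big(\frac{\tau}{q_2-q_1}\Big)^{1/q_2-1/q_1};
$$
\item whenever $q_2<q_1<1$, $q_1q_2\neq0$, $u_1,u_2>0$ and $\tau=q_1u_1-q_2u_2>0$, every positive $f\in\A$ satisfies
\begin{equation}\label{eq-reverse}
\PT{u_1}(f^{q_1})^{1/q_1}\leq N^{n/2}\,\PT{u_2}\big((\PT{\tau}f)^{q_2}\big)^{1/q_2}
\end{equation}
with
$$
N=\Big(\frac{1-q_1}{u_2}\Big)^{1/q_1-1}\Big(\frac{1-q_2}{u_1}\Big)^{1-1/q_2}\Big(\frac{\tau}{q_1-q_2}\Big)^{1/q_1-1/q_2}.
$$
\end{enumerate}
Moreover $(i)$ holds as soon as $(iii)$ or $(iv)$ holds for one pair $(q_1,q_2)$.
\end{ethm}

\begin{erem}
This contains~\cite[Theorem~4.1]{bbg}, where $\tau$ is written $t-s$. The times are formally allowed to vanish there, but the constant is then infinite or undefined. The range $q_2<0<q_1<1$ in $(iv)$ and the last sentence are not part of that statement.
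\end{erem}

\begin{eproof}[Proof of Theorem~\ref{theo-main}]
We may assume that $f\in\A_+$, since the inequalities pass from $f+\varepsilon$ to $f$ by monotone and dominated convergence. All of them are read at a fixed point $x\in E$. We treat $(iii)$ and $(iv)$ together: in both cases $q_1-1$, $q_2-1$ and $q_2-q_1$ have the same sign.

\medskip
\noindent{\it First step: the path.} Let
$$
S=\frac{(q_2-q_1)u_1u_2}{\tau},\qquad k=\frac1{q_i}\Big(\frac1{u_i}-\frac{q_i-1}{S}\Big).
$$
By the choice of $S$, the value of $k$ is the same for $i=1$ and $i=2$. The number $S$ is positive in $(iii)$ and negative in $(iv)$. For $s$ between $0$ and $S$ let
\begin{equation}\label{eq-path}
v_i=\frac{s}{q_i-1+kq_is},\qquad a_i=1-kq_iv_i=\frac{q_i-1}{q_i-1+kq_is},\qquad \sigma=q_1v_1-q_2v_2 .
\end{equation}
The denominator is affine in $s$, with end values $q_i-1$ and $S/u_i$, so it keeps the sign of $S$. Hence $a_i>0$, and
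\begin{equation}\label{eq-rel}
(q_i-1)\,v_i'=a_i^2,\qquad \Big(1-\frac1{q_i}\Big)(\log a_i)'=-ka_i,\qquad a_2=a_1+k\sigma .
\end{equation}
Thus $v_i$ goes monotonically from $v_i(0)=0$ to $v_i(S)=u_i$, and $\sigma=(q_2-q_1)v_1v_2/s>0$ for $s\neq0$. We may therefore define
$$
h=\PT{u_1-v_1}(f^{q_1})^{1/q_1},\qquad g=\PT{\sigma}h,\qquad m=a_1^{1-1/q_1}a_2^{1/q_2-1},
$$
and
$$
F(s)=\frac1{q_2}\log\PT{v_2}(g^{q_2})(x)-\frac n2\log m .
$$
At $s=0$ we have $g=\PT{u_1}(f^{q_1})^{1/q_1}$ and $m=1$. At $s=S$ we have $g=\PT{\tau}f$ and
$$
a_1=\frac{q_1-1}{u_2}\cdot\frac{\tau}{q_2-q_1},\qquad a_2=\frac{q_2-1}{u_1}\cdot\frac{\tau}{q_2-q_1},
$$
so that $m=M$ in $(iii)$ and $m=1/N$ in $(iv)$. Consequently~\eqref{eq-direct} and~\eqref{eq-reverse} are the same statement, namely
\begin{equation}\label{eq-goal}
\frac{F(S)-F(0)}{S}\leq0 .
\end{equation}

\medskip
\noindent{\it Second step: the derivative.} From $\partial_s(h^{q_1})=-v_1'L(h^{q_1})$, together with~\eqref{eq-power} and~\eqref{eq-rel}, we get
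$$
\partial_sh=-q_1v_1'\,Lh+a_1^2\,hL\log h .
$$
Since $\sigma'=q_1v_1'-q_2v_2'$, it follows that
$$
\partial_sg=\sigma'Lg+\PT{\sigma}(\partial_sh)=-q_2v_2'\,Lg+a_1^2\,\PT{\sigma}(hL\log h).
$$
Let $\langle\varphi\rangle=\PT{v_2}(g^{q_2}\varphi)(x)/\PT{v_2}(g^{q_2})(x)$, and let $z=z_{h,\sigma}$ be given by~\eqref{eq-z}. When~\eqref{eq-power} is applied to $g^{q_2}$, the terms in $Lg$ cancel:
\begin{align*}
\frac{d}{ds}\,\frac1{q_2}\log\PT{v_2}(g^{q_2})(x)
&=\Big\langle \frac{v_2'\,L(g^{q_2})}{q_2\,g^{q_2}}+\frac{\partial_sg}{g}\Big\rangle\\
&=\Big\langle a_1^2\,\frac{\PT{\sigma}(hL\log h)}{g}-a_2^2\,L\log g\Big\rangle
=\frac n2\,\big\langle a_1^2\,z(0)-a_2^2\,z(\sigma)\big\rangle .
\end{align*}
By~\eqref{eq-rel}, $(\log m)'=k(a_2-a_1)$, and the function $\ell(r)=a_1+kr$ goes from $a_1$ to $a_2$ on $[0,\sigma]$. Therefore
\begin{equation}\label{eq-key}
F'(s)=-\frac n2\,\Big\langle\big[\ell^2z+k\ell\big]_{r=0}^{r=\sigma}\Big\rangle
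=-\frac n2\int_0^\sigma\Big\langle \ell^2\,(z'-z^2)+(\ell z+k)^2\Big\rangle\,dr .
\end{equation}
No curvature assumption has been used so far. Under $(i)$, Lemma~\ref{lem-z} shows that $F'\leq0$, whence~\eqref{eq-goal}. This proves $(iii)$ and $(iv)$.

\medskip
\noindent{\it Third step: the converse.} Assume $(iii)$ or $(iv)$ for one pair $(q_1,q_2)$. Given $f\in\A_+$ and $x$, choose $k=-\frac2nL\log f(x)$. For small $S$ with the sign of $q_2-q_1$, let $u_i=S/(q_i-1+kq_iS)$. Then $u_i>0$ and $\tau=(q_2-q_1)u_1u_2/S>0$, and $S,k$ are the numbers which the first step attaches to these times. By~\eqref{eq-goal} and the mean value theorem, $F'(s)\leq0$ for some $s$ strictly between $0$ and $S$. As $\sigma>0$, the integrand in~\eqref{eq-key} is nonnegative for this $s$ and some $r\in[0,\sigma]$.

By~\eqref{eq-z} and~\eqref{eq-zprime}, this integrand is a continuous function of $\ell$ and of the four times $u_1-v_1$, $r$, $\sigma-r$ and $v_2$. When $S\to0$ these times tend to $0$ and $\ell$ tends to $1$. By~\eqref{eq-zero} and the choice of $k$ the square disappears in the limit, and we are left with
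\begin{equation}\label{eq-cd}
\Gamma_2(\log f)(x)-\frac1n\big(L\log f(x)\big)^2\geq0 .
\end{equation}
Since $\log f$ is an arbitrary element of $\A$, this is $(i)$.

\medskip
\noindent{\it Last step: the equivalence of $(i)$ and $(ii)$.} Let $t>0$, the case $t=0$ being trivial, and let now $f_r=\PT{r}f$, $z=z_{f,t}$ and $Z(r)=\exp(-\int_0^rz)$. We apply $\PT{t-r}$ to the identity
$$
(\partial_r-L)(f_r\log f_r)=-\Gamma(f_r)/f_r=f_rL\log f_r-Lf_r
$$
and integrate over $[0,t]$. This gives
$$
\Ent_{\PT{t}}(f)=tL\PT{t}f+\frac n2\,\PT{t}f\,\log Z(t),
$$
so that $(ii)$ means $Z(t)\leq1-tz(0)$. But $Z''=-(z'-z^2)Z$, and by Taylor's formula, at the point $x$,
$$
1-tz(0)-Z(t)=\frac{t^2}{2}\,Z(r)\,\big(z'(r)-z(r)^2\big)\qquad\text{for some } r\in(0,t).
$$
Under $(i)$ the right-hand side is nonnegative by Lemma~\ref{lem-z}, which gives $(ii)$. Under $(ii)$ we obtain $z'(r)\geq z(r)^2$ for this $r$, and letting $t\to0$ gives~\eqref{eq-cd} by~\eqref{eq-zero}.
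\end{eproof}

When $k=0$ the path~\eqref{eq-path} is a segment, $\tau=u_1-u_2$ and $m=1$. The integrand in~\eqref{eq-key} is then $\langle z'\rangle$, which is nonnegative as soon as $\Gamma_2\geq0$. So the same formula gives the dimension free bounds of~\cite[Theorem~3.1]{bbg} in zero curvature.

\subsection{The case of the Euclidean heat semigroup}

It is observed in~\cite[Remark~4.2]{bbg} that Gaussian functions are extremal when $L$ is the Laplacian on $\dR^n$. They also explain the parameters $k$ and $a_i$. For $c>0$ let $G_c(y)=\exp(-k|y|^2/(4c))$. A Gaussian integration gives
$$
\PT{u}(G_c^{\,q})^{1/q}=\Big(\frac{c}{c+kqu}\Big)^{n/(2q)}G_{c+kqu}\qquad\text{if } c+kqu>0 .
$$
Take $a_1,a_2$ at $s=S$, and $f=G_{a_1}$. Since $a_1+k\tau=a_2$ and $a_i+kq_iu_i=1$,
$$
\PT{u_1}(f^{q_1})^{1/q_1}=a_1^{n/(2q_1)}\,G_1,\qquad
\PT{u_2}\big((\PT{\tau}f)^{q_2}\big)^{1/q_2}=\Big(\frac{a_1}{a_2}\Big)^{n/2}a_2^{n/(2q_2)}\,G_1 .
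$$
The ratio of the second function to the first is $m(S)^{n/2}$. Hence~\eqref{eq-direct} and~\eqref{eq-reverse} are equalities for this $f$, including in the range $q_2<0<q_1<1$. Along the whole path, $\PT{r}h$ is a multiple of $G_{\ell(r)}$, so that $z=-k/\ell$ and both terms of the integrand in~\eqref{eq-key} vanish.

\end{document}
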